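\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{parskip,a4wide,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.5em}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfq}{\mathsf q}

\title{Timelike Ricci curvature lower bounds via optimal transport for arbitrary concave Lorentzian costs}
\author{Claude}
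\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise timelike Ricci curvature lower bounds on globally hyperbolic spacetimes by convexity of the relative entropy for the Orlicz-type cost $u\circ\ell$. Here $\ell$ is the time separation and $u$ is any concave nondecreasing function, up to a normalisation. This includes the whole range $p\in[-\infty,1]$ of Lorentz--Wasserstein exponents. The result holds for every curvature bound $K\in\R$ and for absolutely continuous measures that admit an optimal coupling. No separation, duality or compactness is assumed, and mass is allowed to travel along light rays. For strictly increasing $u$ and finite cost, the interpolation comes from the unique optimal plan whose trajectories do not cross. This extends the theorems of McCann and of Ohanyan--S\'alamo Candal. It follows from a statement that singles out no cost: every causal coupling with absolutely continuous source can be improved, for all concave nondecreasing costs at once, to a transport map satisfying the Jacobian inequality.
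\end{abstract}

\tableofcontents

\section{Introduction}

An Orlicz--Wasserstein distance arises from the usual $W_p$ when the power $x^p$ is replaced by a general convex function; see Kell \cite{Kell} for its relation to Ricci curvature. On a spacetime one instead maximises a concave function of the time separation $\ell$. For $u_p(x)=x^p/p$ with $p\in(0,1)$, McCann \cite{McCann} and Mondino--Suhr \cite{MS} discovered that timelike Ricci lower bounds are equivalent to convexity of the entropy along the resulting geodesics of measures. Their theorem underlies the synthetic theory of Cavalletti--Mondino \cite{CM} and Braun \cite{Braun}, and Braun--Ohta \cite{BO} carried it to Finsler spacetimes. Negative exponents appear in \cite{Octet}.

Ohanyan and S\'alamo Candal \cite[Thm.~1.2]{OS} proved the equivalence for \emph{admissible} $u$, meaning that $u\in C^2$, $u''<0$, and $u'$ maps $(0,\infty)$ onto itself. Their endpoint measures are compactly supported and $u$-separated, a condition which provides dual potentials and keeps the transport away from the light cones. They relax it in \cite[Thm.~1.3]{OS}, for $K\ge0$ and bounded weights, assuming that the cost has an integrable majorant $a(x)+b(y)$ and that an optimal coupling is timelike. They also propose looking for an extension to more general $u$, in particular to $u(x)=x$.

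For this linear cost, Assouline--Manini \cite{AM} have since obtained a characterisation along monotone interpolations between measures with chronologically related supports, even in an electromagnetic field. Akdemir \cite{Akdemir} treats a $p=1$ curvature-dimension condition for timelike transport in nonsmooth spaces. Transport inside a null hypersurface is governed by the null energy condition \cite{Ketterer,CMM}. A general optimal coupling, however, mixes timelike and lightlike transport. In that generality Suhr \cite{Suhr} and Kell--Suhr \cite{KS} solved the Monge problem for the cost $\ell$, and \cite{KS} shows that dual solutions can fail to exist. We know of no entropic convexity theorem covering such couplings, even for $u=u_p$.

The aim of this paper is to remove the restrictions on the cost and on the transport together. We borrow the following name from a remark in \cite{OS}.

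\begin{Definition}[Weakly admissible function]
We call $u:(0,\infty)\to\R$ \emph{weakly admissible} if it is concave and nondecreasing, and $u(x)<u(1)$ for $x<1$. We set $u(0):=\lim_{x\downarrow0}u(x)\in[-\infty,\infty)$.
\end{Definition}

The last condition is a normalisation, which makes $\ell_u(\delta_x,\delta_y)=\ell(x,y)$ below. Following \cite{OS}, for causally related probability measures put
\[
\ell_u(\mu_0,\mu_1):=\sup\Big(\Big\{\lambda>0:\ \sup_\pi\int u(\ell/\lambda)\,d\pi\ge u(1)\Big\}\cup\{0\}\Big).
\]
The inner supremum runs over causal couplings for which the negative part of the integrand is integrable. If $\lambda=\ell_u(\mu_0,\mu_1)\in(0,\infty)$, a coupling is \emph{optimal} if it attains the inner supremum for this $\lambda$ and its value is at least $u(1)$. A \emph{$u$-geodesic} is a curve with $\ell_u(\mu_s,\mu_t)=(t-s)\ell_u(\mu_0,\mu_1)\in(0,\infty)$ for $s<t$. The choice $u(x)=x$ gives the exponent $p=1$. The choice $u(x)=\min\{x,1\}$ gives $p=-\infty$, where the essential infimum of $\ell$ is maximised.

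Let $\G$ be the set of affinely parametrised geodesics $\gamma:[0,1]\to M$ which are future-directed causal or constant, and whose length $|\gamma|$ equals $\ell(\gamma_0,\gamma_1)$. Write $\ev_t(\gamma):=\gamma_t$. A \emph{plan} from $\mu_0$ to $\mu_1$ is a measure $\eta$ on $\G$ with $(\ev_i)_\#\eta=\mu_i$ for $i=0,1$, and we put $\mu_t:=(\ev_t)_\#\eta$. A plan is \emph{optimal} if its endpoint coupling is. Two distinct geodesics \emph{cross} if $\gamma_t=\sigma_t$ for some $t\in(0,1)$. A plan is \emph{non-crossing} if it is carried by a set in which no two geodesics cross.

Given $V\in C^2(M)$ and $N\in[n,\infty]$, let $\m:=e^{-V}\vol$ and
\[
\Ric^{(N,V)}:=\Ric+\Hess V-\frac{dV\otimes dV}{N-n},\qquad E_V(\mu):=\int\log\frac{d\mu}{d\m}\,d\mu .
\]
For $N=n$ we require $V=0$ and omit the last term of $\Ric^{(N,V)}$. We set $E_V(\mu):=+\infty$ if $\mu$ is not absolutely continuous. A function $e:[0,1]\to\R$ is \emph{$(k,N)$-convex} if it is continuous and semiconvex, and $e''-\frac1N(e')^2\ge k$ in the sense of distributions.

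\begin{Theorem}[Timelike Ricci bounds and entropic convexity for all concave costs]\label{thm:main}
Let $(M^n,g)$ be globally hyperbolic, $u$ weakly admissible, $V\in C^2(M)$, $K\in\R$ and $N\in[n,\infty]$.
\begin{enumerate}
\item Let $\mu_0,\mu_1\in\mathcal P^{ac}(M)$ with $\ell_u(\mu_0,\mu_1)\in(0,\infty)$ admit an optimal coupling. Then they are joined by a non-crossing optimal plan $\eta$, independent of $K,N,V$, for which \emph{(ii)} holds. Its endpoint coupling $\pi$ is induced by an a.e.\ invertible map, and $(\mu_t)$ is a $u$-geodesic in $\mathcal P^{ac}(M)$. If $u$ is strictly increasing and the optimal value is finite, then $\eta$ is the only non-crossing optimal plan.
\item Suppose that $\Ric^{(N,V)}(v,v)\ge Kg(v,v)$ for all timelike $v$. Let $e(t):=E_V(\mu_t)$ be finite at $t=0,1$, and if $K<0$ let $\ell\in L^2(\pi)$. Then either $e\equiv-\infty$ on $(0,1)$, or $e$ is finite, continuous and semiconvex on $[0,1]$ with
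\begin{equation}\label{eq:main}
e''-\frac1N(e')^2\ge K\|\ell\|^2_{L^2(\pi)} .
\end{equation}
If $K\ge0$, the right-hand side is at least $K\ell_u(\mu_0,\mu_1)^2$.
\item Suppose that $\Ric^{(N,V)}(v,v)<Kg(v,v)$ for some timelike $v\in T_xM$. Then every neighbourhood of $x$ contains the supports of a pair $\mu_0,\mu_1\in\mathcal P^{ac}_c(M)$ of finite entropy, with chronologically related supports, which has the following property. Along no plan from $\mu_0$ to $\mu_1$ is $e$ $(k,N)$-convex, either for $k=K\|\ell\|^2_{L^2(\pi)}$ or for $k=K\ell_u(\mu_0,\mu_1)^2$. If $u$ is strictly concave, convexity with the latter $k$ also fails along every $u$-geodesic between them.
\end{enumerate}
\end{Theorem}

For compactly supported measures with $\ell_u>0$, an optimal coupling always exists, $\ell$ is bounded, and the alternative $e\equiv-\infty$ does not occur. For strictly concave $u$, a timelike optimal plan of finite value is automatically non-crossing (Lemma~\ref{lem:cross}). Thus our geodesic is the one of \cite{McCann,OS} whenever their hypotheses hold. Subsection~\ref{sub:sharp} shows that the concavity of $u$, the non-crossing condition and the $L^2$-norm in \eqref{eq:main} are all needed.

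Parts (i) and (ii) come from a result which assumes no curvature bound and does not fix a cost.

\begin{Theorem}[Simultaneous improvement of all concave costs]\label{thm:free}
Let $\pi^0$ be any causal coupling of $\mu_0\in\mathcal P^{ac}(M)$ and $\mu_1\in\mathcal P(M)$. There is a non-crossing plan $\eta$ from $\mu_0$ to $\mu_1$ with the following properties.
\begin{enumerate}
\item $\int u(|\gamma|)\,d\eta\ge\int u\circ\ell\,d\pi^0$ for every concave nondecreasing $u$ with $(u\circ\ell)_-\in L^1(\pi^0)$.
\item The map $\ev_0$ is injective on a set carrying $\eta$, and $\mu_t=\rho_t\vol$ for all $t<1$.
\item For $\eta$-a.e.\ $\gamma$ there is a continuous function $h_\gamma$ on $[0,1)$, locally semiconvex on $(0,1)$, with
\begin{equation}\label{eq:path}
h_\gamma''\ge\frac1n(h_\gamma')^2+\Ric(\dot\gamma,\dot\gamma).
\end{equation}
For each $t\in[0,1)$ we have $h_\gamma(t)=\log\rho_t(\gamma_t)$ for $\eta$-a.e.\ $\gamma$.
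\end{enumerate}
If $\mu_1\in\mathcal P^{ac}(M)$, then $\ev_1$ is also injective on a set carrying $\eta$, and \emph{(iii)} holds on $[0,1]$.
\end{Theorem}

Let us outline the proof, most of which occupies Section~\ref{sec:OT}. We never differentiate a potential along null transport. Instead we write the Jacobian inequality as a constraint which is \emph{linear} in the plan. For fixed marginals, the plans satisfying it form a compact convex set. A separation argument then shows that one of them does at least as well as a given plan for all concave costs. This yields uniqueness of the transport directions. Finally we cut a non-crossing optimal plan into thin slices and improve each slice. The improved slices cannot meet, and their sum converges to the original plan, which therefore satisfies the constraint.

Several ingredients are adapted from earlier work. The Jacobi field computation for smooth costs is that of Cordero-Erausquin--McCann--Schmuckenschl\"ager \cite{CMS}, in the Lorentzian form of \cite{McCann,OS}. Selection by secondary variational problems is taken from Ambrosio--Pratelli \cite{AP}, and the separation argument is in the spirit of Strassen \cite{Strassen}. The deduction of maps from overlapping supports goes back to Gigli \cite{Gigli} and Cavalletti--Huesmann \cite{CH}. Kell--Suhr \cite{KS} used it on spacetimes, and they also perturb a marginal by a timelike flow, as we do. Part (iii) of Theorem~\ref{thm:main} is a variant of the Brunn--Minkowski arguments of Magnabosco--Portinale--Rossi \cite{MPR} and Farooqui \cite{Farooqui}.

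\subsection{Notation \& conventions}

The spacetime $(M,g)$ is smooth and globally hyperbolic, of dimension $n\ge2$ and signature $(+,-,\dots,-)$, with volume measure $\vol$. The symbols $\mathcal P$, $\mathcal P^{ac}$ and $\mathcal P^{ac}_c$ denote probability measures, the absolutely continuous ones, and those among the latter with compact support. We fix a continuous time function $\tau:M\to(0,1)$.

We use the following standard facts \cite{BEE}. The relation $\le$ is closed and $\ell$ is continuous on it. The set $J^+(C)\cap J^-(C)$ is compact for compact $C$, and no future-inextendible causal curve stays in a compact set. Causally related points are joined by an element of $\G$. Finally, \emph{corners can be cut}: a concatenation of two nonconstant causal geodesics with different directions at the junction is strictly shorter than the time separation of its endpoints.

Plans may have any finite mass. A set \emph{carries} a measure if its complement is null. Carrying sets are taken $\sigma$-compact, so that their continuous images are Borel. Convergence of measures is narrow convergence.

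\section{Optimal transport for concave Lorentzian costs}\label{sec:OT}

\subsection{Maximising geodesics and distortion coefficients}

We topologise $\G$ by initial velocities.

\begin{Lemma}[Compactness]\label{lem:proper}
The map $(\ev_0,\ev_1):\G\to M^2$ is proper. Every causal coupling lifts to a plan, and the plans with given endpoint measures form a compact convex set.
\end{Lemma}
\begin{proof}
Let a sequence in $\G$ have endpoints in a compact set. Then its members lie in a compact set $J$. Suppose the initial velocities were unbounded for an auxiliary Riemannian metric. After normalisation they would subconverge to a causal vector whose future-inextendible geodesic stays in $J$, which is impossible. So they subconverge to some $v$. For the same reason the geodesic of $v$ is defined on $[0,1]$, and it is maximising by continuity of $\ell$. This proves properness. Hence $\G$ is locally compact and Polish, the endpoint map has a Borel right inverse on $\{\ell\ge0\}$, and plans with given endpoint measures are tight.
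\end{proof}

For $0\le r\le s\le1$, the geodesic $\gamma^{r,s}_t:=\gamma_{r+(s-r)t}$ is a \emph{segment} of $\gamma$. It is \emph{initial} if $r=0$ and \emph{final} if $s=1$. We write $\eta^{r,s}$ for the corresponding image of a plan. We say that $\sigma$ is \emph{nested} in $\gamma$ if $\gamma$ is nonconstant and $\sigma=\gamma^{r,s}$ with $0<r\le s<1$.

Nested geodesics cross, at time $r/(1-s+r)$. Conversely, if two geodesics cross with linearly dependent velocities, the slower one is nested in the faster one. All other crossings are called \emph{transversal}. If $\gamma$ and $\sigma$ cross at time $t$, then
\begin{equation}\label{eq:swap}
\ell(\gamma_0,\sigma_1)\ge t|\gamma|+(1-t)|\sigma|,\qquad \ell(\sigma_0,\gamma_1)\ge t|\sigma|+(1-t)|\gamma|,
\end{equation}
and both inequalities are strict for a transversal crossing.

\begin{Lemma}[Distortion coefficients]\label{lem:dist}
For $\gamma\in\G$ let $\kappa_\gamma:=\frac1n\Ric(\dot\gamma,\dot\gamma)$. The equation $y''+\kappa_\gamma y=0$ has unique solutions $\sfp_t(\gamma)$, $\sfq_t(\gamma)$ with $\sfp_0=\sfq_1=1$ and $\sfp_1=\sfq_0=0$. They are positive for $t\in(0,1)$ and continuous in $(t,\gamma)$. The function $\xi:=\sfq/(\sfp+\sfq)$ is a diffeomorphism of $[0,1]$. A continuous $Y$ satisfies $Y''+\kappa_\gamma Y\le0$ if and only if $Y/(\sfp+\sfq)$ is a concave function of $\xi$, and in that case $Y(t)\ge\sfp_tY(0)+\sfq_tY(1)$.
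\end{Lemma}
\begin{proof}
For timelike $\gamma$, the second variation of length, summed over a parallel orthonormal frame of $\dot\gamma^\perp$, gives
\[
\int_0^1\Ric(\dot\gamma,\dot\gamma)\phi^2\,dt\le(n-1)\int_0^1(\phi')^2\,dt\qquad(\phi\in H^1_0(0,1)).
\]
This is trivial for constant $\gamma$. If $\gamma$ is null and $s<1$, cutting corners shows that $\gamma^{0,s}$ is the only element of $\G$ with its endpoints. By Lemma~\ref{lem:proper} it is a limit of timelike elements of $\G$. So the inequality holds for $\gamma^{0,s}$, and by density for $\gamma$.

If a nontrivial solution had two zeros in $[0,1]$, its restriction $\phi$ to the interval between them would satisfy $\int(\phi')^2=\int\kappa_\gamma\phi^2\le\frac{n-1}n\int(\phi')^2$, which is absurd. Existence, uniqueness, positivity and continuity follow. Put $w:=\sfp+\sfq$. The Wronskian $c:=\sfq'\sfp-\sfp'\sfq$ is a positive constant and $\xi'=c/w^2$. For $Y=w\,\tilde Y(\xi)$ one finds $Y''+\kappa_\gamma Y=c^2w^{-3}\tilde Y''(\xi)$.
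\end{proof}

\subsection{The concave order and efficient plans}

\begin{Definition}[Concave order and efficiency]
For plans $\eta,\eta'$ with the same endpoint measures, let
\[
\Delta(a):=\int\min\{|\gamma|,a\}\,d\eta'-\int\min\{|\gamma|,a\}\,d\eta,\qquad a>0.
\]
We write $\eta'\succeq\eta$ if $\Delta\ge0$, and $\eta'\succ\eta$ if in addition $\liminf_{a\to\infty}\Delta(a)>0$. A plan $\eta$ is \emph{efficient} if there is no $\eta'\succ\eta$.
\end{Definition}

The set $\{\eta':\eta'\succeq\eta\}$ is compact and convex.

\begin{Lemma}[Comparison of costs]\label{lem:order}
Let $u$ be concave and nondecreasing with $u(|\gamma|)_-\in L^1(\eta)$, and let $\eta'\succeq\eta$. Then $u(|\gamma|)_-\in L^1(\eta')$ and $\int u(|\gamma|)\,d\eta'\ge\int u(|\gamma|)\,d\eta$. The inequality is strict if $\eta'\succ\eta$, $u$ is strictly increasing, and the right-hand side is finite.
\end{Lemma}
\begin{proof}
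With the measure $\nu:=-u''$ and $c:=u'(\infty)\ge0$,
\[
u(x)=\mathrm{const}+cx+\int_{(1,\infty)}\min\{x,a\}\,d\nu(a)-\int_{(0,1]}\big(a-\min\{x,a\}\big)\,d\nu(a).
\]
The negative part of $u(|\gamma|)$ is integrable exactly when the last term is. By Tonelli's theorem and monotone convergence, the integral of each term, with its sign, does not decrease on passing from $\eta$ to $\eta'$. In the finite case the gain is $\int\Delta\,d\nu$, plus $c\lim_{a\to\infty}\Delta(a)$ if $c>0$. If $u$ is strictly increasing, then $c>0$ or $\nu$ has unbounded support, so the gain is positive when $\eta'\succ\eta$.
\end{proof}

\begin{Lemma}[Heredity]\label{lem:her}
If $\eta$ is efficient, then so are its positive multiples, every $\zeta\le\eta$, every $\eta'\succeq\eta$, and every $\eta^{r,s}$ with $r<s$.
\end{Lemma}
\begin{proof}
If $\zeta'\succ\zeta$, then $\eta-\zeta+\zeta'\succ\eta$. The claims on multiples and on $\eta'$ are immediate. Suppose that $\zeta\succ\eta^{r,s}$. The gluing lemma gives a measure on triples $(\alpha,\beta,\gamma)\in\G^3$ with marginals $\eta,\zeta,\eta$ such that $\alpha_r=\beta_0$ and $\beta_1=\gamma_s$. Then
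\begin{equation}\label{eq:glue}
\ell(\alpha_0,\gamma_1)\ge r|\alpha|+|\beta|+(1-s)|\gamma| .
\end{equation}
Hence $\min\{\ell(\alpha_0,\gamma_1),a\}$ is at least
\[
r\min\{|\alpha|,a\}+\min\{|\beta|,(s-r)a\}+(1-s)\min\{|\gamma|,a\}.
\]
Integrating, we see that any lift $\eta'$ of the law of $(\alpha_0,\gamma_1)$ satisfies $\eta'\succ\eta$, a contradiction.
\end{proof}

We use the following consequence of Kellerer's duality theorem.

\begin{Lemma}[{\cite{Kellerer}, \cite[Prop.~2.1]{BGMS}}]\label{lem:Kel}
Let $\eta$ be a finite Borel measure on a Polish space $X$, and let $B\subset X^2$ be Borel. If $\omega(B)=0$ for every coupling $\omega$ of $\eta$ with itself, then $\eta$ is carried by a set $\Gamma$ with $B\cap\Gamma^2=\emptyset$.
\end{Lemma}

Let $B$ be a Borel set of crossing pairs and $\omega$ a coupling of a plan $\eta$ with itself. Remove from $\eta$ the two marginals of $\frac12\omega|_B$, and add lifts of the laws of $(\gamma_0,\sigma_1)$ and $(\sigma_0,\gamma_1)$ under $\frac12\omega|_B$. We call the resulting plan $\eta'$ the \emph{exchange} of $\eta$ along $\omega|_B$. It has the same endpoint measures as $\eta$, and the integral of a cost $c(\gamma_0,\gamma_1)$ changes by
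\begin{equation}\label{eq:gain}
\frac12\int_B\big[c(\gamma_0,\sigma_1)+c(\sigma_0,\gamma_1)-c(\gamma_0,\gamma_1)-c(\sigma_0,\sigma_1)\big]\,d\omega .
\end{equation}
By \eqref{eq:swap}, the bracket is nonnegative for $c=u\circ\ell$ with $u$ concave and nondecreasing. In particular $\eta'\succeq\eta$.

\begin{Lemma}[Crossings]\label{lem:cross}
\begin{enumerate}
\item[]
\item An efficient plan is carried by a set without transversal crossings.
\item Let $u$ be strictly concave and increasing. Suppose $\eta$ is carried by timelike geodesics and maximises $\int u(|\gamma|)\,d\eta$ for its endpoint measures, with finite value. Then $\eta$ is non-crossing.
\end{enumerate}
\end{Lemma}
\begin{proof}
For a transversal crossing and $c=\min\{\ell,a\}$, the bracket in \eqref{eq:gain} has a positive limit as $a\to\infty$. If some $\omega$ charged the transversally crossing pairs, Fatou's lemma would give $\eta'\succ\eta$. So (i) follows from Lemma~\ref{lem:Kel}. In (ii), the bracket for $c=u\circ\ell$ is positive for every crossing pair of timelike geodesics. Indeed, either the crossing is transversal, or the pair is nested and the two lengths differ. We conclude in the same way.
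\end{proof}

\begin{Proposition}[Existence of non-crossing plans]\label{prop:nc}
For every plan $\eta^0$ there is an efficient non-crossing plan $\eta\succeq\eta^0$.
\end{Proposition}
\begin{proof}
Let $\mathcal K$ be the compact set of maximisers of $\int(1-e^{-|\gamma|})\,d\eta$ on $\{\eta\succeq\eta^0\}$. By Lemma~\ref{lem:order}, its members are efficient, and it contains every plan dominating one of them. Choose $\eta\in\mathcal K$ maximising $\int\tau(\gamma_0)\tau(\gamma_1)\,d\eta$. If $\sigma$ is nested in $\gamma$, the bracket in \eqref{eq:gain} for $c(x,y)=\tau(x)\tau(y)$ equals
\[
\big(\tau(\sigma_0)-\tau(\gamma_0)\big)\big(\tau(\gamma_1)-\tau(\sigma_1)\big)>0 .
\]
Exchanges of $\eta$ stay in $\mathcal K$, so no coupling of $\eta$ with itself charges the nested pairs. Now apply Lemmas~\ref{lem:Kel} and~\ref{lem:cross}(i).
\end{proof}

\subsection{The Jacobian inequality as a linear constraint}

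For a finite measure $\mu=\rho\,\vol+\mu^{\rm sing}$, put $y_\mu:=\rho^{-1/n}$ a.e.\ for the absolutely continuous part, and $y_\mu:=0$ a.e.\ for the singular part. Up to $\mu$-null sets, $y_\mu$ is the largest nonnegative function with $y_\mu^n\,\mu\le\vol$. In particular, $\nu\le\mu$ implies $y_\nu\ge y_\mu$ $\nu$-a.e. Also, $\mu\ll\vol$ if and only if $y_\mu>0$ $\mu$-a.e.

\begin{Definition}[Spreading plan]
A plan $\eta$ from $\mu_0$ to $\mu_1$ is \emph{spreading} if, for all $t\in(0,1)$,
\begin{equation}\label{eq:spread}
(\ev_t)_\#\Big(\big[\sfp_t(\gamma)\,y_{\mu_0}(\gamma_0)+\sfq_t(\gamma)\,y_{\mu_1}(\gamma_1)\big]^n\,\eta\Big)\le\vol .
\end{equation}
\end{Definition}

For fixed endpoint measures this condition is linear in $\eta$, so the spreading plans form a convex set.

\begin{Lemma}[Sums and limits]\label{lem:stab}
\begin{enumerate}
\item[]
\item Let the plan $\eta=\sum_i\eta_i$ be a countable sum of spreading plans. If the measures $(\ev_t)_\#\eta_i$ are mutually singular for each $t\in(0,1)$, then $\eta$ is spreading.
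\item Let $\Phi_k\to\mathrm{id}$ in $C^1$ be diffeomorphisms of $M$ that equal the identity outside a fixed compact set. Let $\eta_k$ be spreading plans from $\mu_0$ to $(\Phi_k)_\#\mu_1$, where $\mu_0,\mu_1$ have compact support. If $\eta_k\to\eta$, then $\eta$ is spreading.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By the monotonicity of $y_\mu$, each $\eta_i$ satisfies \eqref{eq:spread} with the functions $y_{\mu_0},y_{\mu_1}$ of the sum. A sum of mutually singular measures below $\vol$ is below $\vol$.

(ii) All the $\eta_k$ are supported in one compact set. Fix $0\le f\in C_c(M)$ and $m>0$, and put $z_i:=\min\{y_{\mu_i},m\}$. Since the Jacobians of $\Phi_k$ tend to $1$ uniformly,
\[
\int f(\gamma_t)\big[\sfp_tz_0(\gamma_0)+\sfq_tz_1(\Phi_k^{-1}\gamma_1)\big]^n\,d\eta_k\le(1+o(1))\int f\,d\vol .
\]
If $z_0,z_1$ are continuous, the left-hand side converges to the corresponding integral for $\eta$. In general, approximate $z_i$ in $L^1(\mu_i)$ by continuous functions with values in $[0,m]$. The error is uniform in $k$, because $\gamma_0$ and $\Phi_k^{-1}\gamma_1$ have the fixed laws $\mu_0$ and $\mu_1$. Finally let $m\to\infty$.
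\end{proof}

\begin{Lemma}[Overlap]\label{lem:overlap}
Let $\eta_1,\eta_2$ be compactly supported spreading plans with the same nonzero initial measure $\mu=\rho\,\vol$. Then $(\ev_t)_\#\eta_1$ and $(\ev_t)_\#\eta_2$ are not mutually singular for small $t>0$.
\end{Lemma}
\begin{proof}
Take a compact set $A\subset\{\rho>0\}$ of positive volume. The two measures
\[
(\ev_t)_\#\big(1_A(\gamma_0)\,\sfp_t^n\,y_\mu(\gamma_0)^n\,\eta_i\big),\qquad i=1,2,
\]
are bounded by $\vol$. As $t\to0$ their masses tend to $\vol(A)$, and they are carried by a neighbourhood of $A$ whose volume tends to $\vol(A)$. Mutual singularity along a sequence $t\to0$ would give $2\vol(A)\le\vol(A)$.
\end{proof}

The next statement is the only place where a potential is differentiated. Its proof follows \cite{CMS,McCann,OS}.

\begin{Proposition}[Smooth costs]\label{prop:smooth}
Let $u\in C^\infty(0,\infty)$ satisfy $u'>0$, $u''<0$ and $u(0)=-\infty$. Let $\eta$ be a compactly supported plan with $\mu_0\ll\vol$ which maximises $\int u(|\gamma|)\,d\eta$ for its endpoint measures, with finite value. Then $\eta$ is spreading.
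\end{Proposition}
\begin{proof}
The plan is carried by timelike geodesics, so it is non-crossing by Lemma~\ref{lem:cross}(ii). Split it into countably many restrictions to disjoint sets, each with endpoints in a compact product $X\times Y\subset\{\ell>0\}$. Each piece is a maximiser for its own endpoint measures. By Lemma~\ref{lem:stab}(i) we may assume that $\eta$ is one of these pieces.

\emph{The velocity field.} Kantorovich duality for a continuous cost on a compact set \cite[Thm.~5.10]{Villani} gives $\psi\in C(Y)$ such that
\[
\varphi(x):=\max_{y\in Y}\big[u(\ell(x,y))-\psi(y)\big]
\]
satisfies $\varphi(\gamma_0)+\psi(\gamma_1)=u(|\gamma|)$ for $\eta$-a.e.\ $\gamma$. The function $\ell$ is locally Lipschitz and locally semiconvex on $\{\ell>0\}$ \cite[Thm.~3.6]{McCann}. Hence $\varphi$ is locally semiconvex near $X$. By Alexandrov's theorem, at a.e.\ point it has a second order Taylor expansion, whose Hessian is the approximate derivative of $d\varphi$. Moreover, up to a null set, $X$ is a countable union of compact sets on which $d\varphi$ is Lipschitz.

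Let $L(w):=-u(|w|_g)$ on the future timelike cones. Its fibre Hessian $G:=D^2L(w)$ makes $\R w$ and $w^\perp$ orthogonal. It equals $-u''(|w|_g)\,g$ on the former and $-u'(|w|_g)|w|_g^{-1}g$ on the latter. So $G$ is positive definite and $DL$ is a diffeomorphism onto its image.

By Jensen's inequality, $\eta$-a.e.\ $\gamma$ minimises
\[
\alpha\mapsto\varphi(\alpha_0)+\int_0^1L(\dot\alpha)\,dt
\]
among timelike curves starting near $\gamma_0$ and ending at $\gamma_1$. The first variation gives $\dot\gamma_0=v(\gamma_0)$, where $v:=(DL)^{-1}(d\varphi)$. Thus $\gamma_t=F_t(\gamma_0)$ with $F_t(x):=\exp_x(tv(x))$. Since $DL$ commutes with parallel transport, $G(\nabla v\,\cdot,\cdot)=\Hess\varphi$ at $\mu_0$-a.e.\ point.

\emph{The Jacobian.} Fix such a point $x=\gamma_0$ and work in a parallel orthonormal frame along $\gamma$. In this frame $G=D^2L(\dot\gamma)$ is constant. The operator $\mathcal R:=R(\cdot,\dot\gamma)\dot\gamma$ annihilates $\dot\gamma$ and is $g$-symmetric on $\dot\gamma^\perp$, so it is $G$-symmetric. The approximate derivative $A_t$ of $F_t$ at $x$ solves
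\[
A''+\mathcal RA=0,\qquad A_0=I,\qquad A_0'=\nabla v .
\]
The second variation shows that the symmetric form
\[
\mathcal I(W,Z):=\Hess\varphi(W_0,Z_0)+\int_0^1\big[G(W',Z')-G(\mathcal RW,Z)\big]\,dt
\]
is positive semidefinite on continuous piecewise smooth fields vanishing at $t=1$.

Suppose that $A_s\xi=0$ for some $s\in(0,1)$. Let $W:=A\xi$ on $[0,s]$ and $W:=0$ afterwards. Integration by parts gives $\mathcal I(W,Z)=G(A_s'\xi,Z_s)$. Thus $\mathcal I(W,W)=0$, and semidefiniteness forces $\mathcal I(W,\cdot)=0$. So $A_s'\xi=0$, whence $\xi=0$. Therefore $\det A_t>0$ on $[0,1)$.

The operator $B:=A'A^{-1}$ solves $B'=-B^2-\mathcal R$ and is $G$-symmetric at $t=0$, hence for all $t<1$. So $\operatorname{tr}B^2\ge\frac1n(\operatorname{tr}B)^2$. It follows that $z_t:=(\det A_t)^{1/n}$ satisfies $z''+\kappa_\gamma z\le0$. By Lemma~\ref{lem:dist},
\begin{equation}\label{eq:jac}
z_t\ge\sfp_t+\sfq_tz_1 .
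\end{equation}

\emph{Change of variables.} Choose a set $E$ carrying $\mu_0$ on which all of the above holds, the density of $\mu_0$ is positive, and the curves $t\mapsto F_t(x)$ do not cross. We may take $E$ to be a countable union of compact sets on which $v$ is Lipschitz. Note that $\vol|_E=y_{\mu_0}^n\mu_0$. For $t\in(0,1)$ the map $F_t$ is injective on $E$, so the area formula gives
\begin{equation}\label{eq:area}
(F_t)_\#\big(z_t^n\,y_{\mu_0}^n\,\mu_0\big)\le\vol .
\end{equation}
For compact $E'\subset E$ it also gives
\[
\int_{E'}(y_{\mu_1}\circ F_1)^n\,d\mu_0\le\int_{F_1(E')}y_{\mu_1}^n\,d\mu_1\le\vol(F_1(E'))\le\int_{E'}z_1^n\,y_{\mu_0}^n\,d\mu_0 .
\]
Hence $y_{\mu_1}\circ F_1\le z_1y_{\mu_0}$ $\mu_0$-a.e. Together with \eqref{eq:jac} and \eqref{eq:area}, this proves \eqref{eq:spread}.
\end{proof}

\begin{Proposition}[Domination by spreading plans]\label{prop:dom}
For every compactly supported plan $\eta$ with $\mu_0\ll\vol$ there is a spreading plan $\eta'\succeq\eta$.
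\end{Proposition}
\begin{proof}
Normalise the mass to $1$. Assume first that $|\gamma|\ge\delta>0$ $\eta$-a.e. Let $T\ge\delta$ bound $\ell$ on the product of the supports of $\mu_0$ and $\mu_1$. By Lemma~\ref{lem:stab}(ii), the convex set $\mathcal S$ of spreading plans from $\mu_0$ to $\mu_1$ is compact.

Let $f(x)=\sum_{i=1}^mc_i\min\{x,a_i\}$ with $c_i\ge0$, and let $\varepsilon>0$. Mollify $f$ and add a small positive multiple of $\log x$. This gives a function $u$ as in Proposition~\ref{prop:smooth} with $u\le f+\varepsilon$ on $(0,T]$ and $u\ge f-\varepsilon$ on $[\delta,T]$. By upper semicontinuity there is a maximiser $\zeta$ for $u$, and its value is finite by comparison with $\eta$. So $\zeta\in\mathcal S$ and
\[
\int f(|\gamma|)\,d\zeta\ge\int u(|\gamma|)\,d\zeta-\varepsilon\ge\int u(|\gamma|)\,d\eta-\varepsilon\ge\int f(|\gamma|)\,d\eta-2\varepsilon .
\]
Thus $\mathcal S\ne\emptyset$ and $\max_{\zeta\in\mathcal S}\int f(|\gamma|)\,d\zeta\ge\int f(|\gamma|)\,d\eta$.

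Fix $a_1,\dots,a_m$. As $\eta'$ ranges over $\mathcal S$, the vectors $(\Delta(a_1),\dots,\Delta(a_m))$ fill a compact convex subset of $\R^m$. If this set missed $[0,\infty)^m$, a separating functional would have coefficients $c_i\ge0$ and would contradict the last inequality. So the closed sets $\{\eta'\in\mathcal S:\Delta(a)\ge0\}$, $a>0$, have the finite intersection property. Any common element is the required plan.

In general, take a compactly supported vector field which is future timelike near $\operatorname{supp}\mu_1$, and let $\Phi_k$ be its flow at time $1/k$. For large $k$ there is $\delta_k>0$ with $\ell(\gamma_0,\Phi_k\gamma_1)\ge|\gamma|+\delta_k$ $\eta$-a.e. Apply the first part to a lift of the law of $(\gamma_0,\Phi_k\gamma_1)$. We obtain spreading plans $\eta_k$ from $\mu_0$ to $(\Phi_k)_\#\mu_1$ with $\int\min\{|\gamma|,a\}\,d\eta_k\ge\int\min\{|\gamma|,a\}\,d\eta$ for all $a$. By Lemma~\ref{lem:stab}(ii), any limit point has the required properties.
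\end{proof}

\subsection{Geodesics of probability measures}

\begin{Proposition}[Uniqueness of directions]\label{prop:dir}
An efficient plan with $\mu_0\ll\vol$ is carried by a set in which any two geodesics with the same initial point have linearly dependent initial velocities. Equivalently, one of the two is an initial segment of the other.
\end{Proposition}
\begin{proof}
Let $B$ be the set of pairs with a common initial point and independent initial velocities. By Lemma~\ref{lem:Kel}, it suffices to exclude a coupling $\omega$ of the plan $\eta$ with itself for which $\omega(B)>0$. Given such an $\omega$, choose $(\bar\gamma,\bar\sigma)\in B$ in the support of $\omega|_B$.

By cutting corners, each of $\bar\gamma^{0,1/2}$ and $\bar\sigma^{0,1/2}$ is the only element of $\G$ with its endpoints. Neither is a segment of the other, and this is an open condition on pairs. By Lemma~\ref{lem:proper}, there are compact neighbourhoods $X$, $Y_1$, $Y_2$ of $\bar\gamma_0$, $\bar\gamma_{1/2}$, $\bar\sigma_{1/2}$ with the following property. If $\alpha\in\G$ runs from $X$ to $Y_1$ and $\beta\in\G$ runs from $X$ to $Y_2$, then neither is a segment of the other.

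Restrict $\omega|_B$ to $\{\gamma_0\in X,\ \gamma_{1/2}\in Y_1,\ \sigma_{1/2}\in Y_2\}$. Let $\zeta_1,\zeta_2$ be the laws of $\gamma^{0,1/2}$ and $\sigma^{0,1/2}$ under this restriction. They have the same nonzero, absolutely continuous initial measure, and $\zeta_1+\zeta_2\le2\eta^{0,1/2}$. Choose spreading plans $\zeta_i'\succeq\zeta_i$ by Proposition~\ref{prop:dom}. Then $\zeta_1'+\zeta_2'$ is efficient by Lemma~\ref{lem:her}, so it is carried by a set without transversal crossings. By Lemma~\ref{lem:overlap}, this set contains some $\alpha$ from $X$ to $Y_1$ and some $\beta$ from $X$ to $Y_2$ with $\alpha_t=\beta_t$ for a small $t>0$. They are neither equal nor nested, so they cross transversally. This is a contradiction.
\end{proof}

The following theorem is the main step. It concerns the given plan, rather than some plan dominating it.

\begin{Theorem}[Non-crossing efficient plans are spreading]\label{thm:spread}
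Let $\eta$ be efficient and non-crossing, with $\mu_0\ll\vol$. Then $\eta$ is spreading, and $\ev_0$ is injective on a set carrying $\eta$.
\end{Theorem}
\begin{proof}
The restriction of $\eta$ to constant geodesics is spreading, since there $\sfp_t=1-t$ and $\sfq_t=t$. The rest is a countable sum of restrictions to disjoint sets, each with endpoints in a product of two disjoint compact sets. By Lemmas~\ref{lem:her} and~\ref{lem:stab}(i), we may therefore assume for the first claim that $\mu_0$ and $\mu_1$ have disjoint compact supports. Then all plans between them, or between parts of them, are carried by nonconstant geodesics.

\emph{Slicing.} Fix $k\in\mathbb N$. For $0\le i<k$, let $\eta_i$ be the restriction of $\eta$ to
\[
H_i:=\{\gamma:\ i\le k\,\tau(\gamma_1)<i+1\}.
\]
Choose spreading plans $\tilde\eta_i\succeq\eta_i$ by Proposition~\ref{prop:dom}, and put $\zeta_k:=\sum_i\tilde\eta_i$. Then $\eta+\zeta_k\succeq2\eta$ is efficient. It is carried by a set $\Gamma$ that has no transversal crossings and has the property of Proposition~\ref{prop:dir}. Choose sets $\Gamma_i,\tilde\Gamma_i\subset\Gamma\cap H_i$ of nonconstant geodesics carrying $\eta_i$ and $\tilde\eta_i$, such that $\bigcup_i\Gamma_i$ has no crossings and $\ev_0(\tilde\Gamma_i)\subset\ev_0(\Gamma_i)$. The last inclusion can be arranged because $\eta_i$ and $\tilde\eta_i$ have the same initial measure.

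\emph{Different slices do not meet.} Suppose that $\alpha\in\tilde\Gamma_i$ and $\beta\in\tilde\Gamma_j$ cross, with $i\ne j$. Then one is nested in the other, say $\beta$ in $\alpha$, and so $j<i$. Pick $\gamma\in\Gamma_i$ and $\sigma\in\Gamma_j$ with $\gamma_0=\alpha_0$ and $\sigma_0=\beta_0$. By uniqueness of directions, all four curves lie on one inextendible geodesic. Moreover,
\[
\tau(\gamma_0)<\tau(\sigma_0)<\tau(\sigma_1)<\frac{j+1}k\le\frac ik\le\tau(\gamma_1).
\]
So $\sigma$ is nested in $\gamma$, contrary to the choice of the sets $\Gamma_i$. Hence the measures $(\ev_t)_\#\tilde\eta_i$ are mutually singular for every $t\in(0,1)$. By Lemma~\ref{lem:stab}(i), $\zeta_k$ is spreading.

\emph{The limit.} Let $\zeta$ be a limit point of $(\zeta_k)$. It is spreading by Lemma~\ref{lem:stab}(ii), and $\zeta\succeq\eta$. The pair $(\gamma_0,\lfloor k\tau(\gamma_1)\rfloor/k)$ has the same law under $\zeta_k$ and under $\eta$. Therefore $(\gamma_0,\tau(\gamma_1))$ has the same law under $\zeta$ and under $\eta$. Apply Proposition~\ref{prop:dir} to the efficient plan $\eta+\zeta$. It shows that $\gamma\mapsto(\gamma_0,\tau(\gamma_1))$ is injective on a set carrying both plans. So $\eta=\zeta$, and $\eta$ is spreading.

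\emph{Injectivity.} Suppose the second claim fails. By Lemma~\ref{lem:Kel}, some coupling of $\eta$ with itself charges $\{\gamma_0=\sigma_0,\ \gamma\ne\sigma\}$. Restrict it to the part of this set in a suitable product of disjoint compact subsets of $\G$. The two marginals are nonzero, mutually singular plans below $\eta$ with the same initial measure. Both are spreading by the first claim. Since $\eta$ is non-crossing, their images under $\ev_t$ are mutually singular for all $t\in(0,1)$. This contradicts Lemma~\ref{lem:overlap}.
\end{proof}

Efficiency and the non-crossing property are invariant under time reversal. So if $\mu_1\ll\vol$, Proposition~\ref{prop:dir} and Theorem~\ref{thm:spread} also apply to final points.

\begin{Theorem}[Uniqueness]\label{thm:uniq}
Let $\eta,\eta'$ be non-crossing plans between the same absolutely continuous measures $\mu_0,\mu_1$. If $\eta+\eta'$ is efficient, then $\eta=\eta'$.
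\end{Theorem}
\begin{proof}
Both plans are efficient. Choose carrying sets $\Gamma,\Gamma'$, each without crossings, on each of which $\ev_0$ and $\ev_1$ are injective. We may assume that $\Gamma\cup\Gamma'$ has the property of Proposition~\ref{prop:dir} at both ends.

For $\mu_0$-a.e.\ $x$, let $\gamma[x]\in\Gamma$ start at $x$, and let $\beta[x]\in\Gamma'$ have the same final point as $\gamma[x]$. Let $S(x)$ be the initial point of $\beta[x]$. Then $\beta[x]$ has law $\eta'$, and $S$ preserves $\mu_0$. One of $\gamma[x],\beta[x]$ is a final segment of the other. So $E:=\{\tau\circ S>\tau\}$ is the set where $\beta[x]$ is a proper final segment of $\gamma[x]$.

Let $x\in E$ be such that $S$ is defined at $x':=S(x)$. One of $\gamma[x']$ and $\beta[x]$ is an initial segment of the other. If $\gamma[x']$ were an initial segment of $\beta[x]$, it would be a segment of $\gamma[x]$ that starts later. It would then be nested in $\gamma[x]$ or share its final point, and both are excluded in $\Gamma$. Hence $\beta[x]$ is a proper initial segment of $\gamma[x']$.

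Similarly, $\gamma[x']$ is not a final segment of $\beta[x']$. Otherwise $\beta[x]$ would be a segment of $\beta[x']$ that ends earlier, hence nested in it or sharing its initial point. Both are excluded in $\Gamma'$. Thus $x'\in E$.

We have shown that $1_E\le1_E\circ S$ a.e., and equality holds because $S$ preserves $\mu_0$. So $\int_E(\tau\circ S-\tau)\,d\mu_0=0$, and $E$ is null. Since also $\int(\tau\circ S-\tau)\,d\mu_0=0$, we get $\tau\circ S=\tau$ a.e. This means that $\beta[x]=\gamma[x]$ a.e.
\end{proof}

We conclude the section with the facts we need about $\ell_u$; compare \cite[Sec.~2]{OS} for admissible $u$.

\begin{Lemma}[Optimal plans and $u$-geodesics]\label{lem:geo}
Let $u$ be weakly admissible and $\lambda:=\ell_u(\mu_0,\mu_1)>0$.
\begin{enumerate}
\item We have $\lambda\le\sup_\pi\int\ell\,d\pi$, and $\lambda\le\int\ell\,d\pi$ for every optimal $\pi$.
\item An optimal coupling exists if the supports are compact, or if $\lambda<\infty$ and $u$ is bounded above.
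\item If $\eta$ is an optimal plan, then $(\mu_t)$ is a $u$-geodesic.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) This is Jensen's inequality, combined with $u(x)<u(1)$ for $x<1$.

(ii) In both cases $\lambda<\infty$. For each $\lambda'>0$, the functional $\pi\mapsto\int u(\ell/\lambda')\,d\pi$ is bounded above and upper semicontinuous on the compact set of causal couplings. For $\lambda'<\lambda$, the compact sets on which it is at least $u(1)$ are therefore nonempty, and they decrease as $\lambda'\uparrow\lambda$. By monotone convergence, a common element satisfies $\int u(\ell/\lambda)\,d\pi\ge u(1)$. Any maximiser for $\lambda$ is thus optimal.

(iii) The plan $\eta^{r,s}$ shows that $\ell_u(\mu_r,\mu_s)\ge(s-r)\lambda$. Suppose that some $\lambda'>(s-r)\lambda$ belongs to the set defining $\ell_u(\mu_r,\mu_s)$. Put $\Lambda:=\lambda'+(1-s+r)\lambda>\lambda$, and glue plans from $\mu_r$ to $\mu_s$ with $\eta$ as in \eqref{eq:glue}. By concavity,
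\[
u\Big(\frac{\ell(\alpha_0,\gamma_1)}\Lambda\Big)\ge\frac{r\lambda}\Lambda\,u\Big(\frac{|\alpha|}\lambda\Big)+\frac{\lambda'}\Lambda\,u\Big(\frac{|\beta|}{\lambda'}\Big)+\frac{(1-s)\lambda}\Lambda\,u\Big(\frac{|\gamma|}\lambda\Big).
\]
Integrating and taking the supremum gives $\ell_u(\mu_0,\mu_1)\ge\Lambda$, a contradiction.
\end{proof}

\section{Ricci curvature bounds and entropic convexity}

\subsection{Entropic convexity from Ricci lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $\eta$ be an efficient non-crossing plan dominating a lift of $\pi^0$, as provided by Proposition~\ref{prop:nc}. Then (i) is Lemma~\ref{lem:order}. By Theorem~\ref{thm:spread}, $\eta$ is spreading and $\ev_0$ is injective on a carrying set. The same injectivity holds for $\ev_t$, $t\in(0,1)$. By the maximality of $y_{\mu_t}$, condition \eqref{eq:spread} therefore says that
\begin{equation}\label{eq:three}
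y_{\mu_t}(\gamma_t)\ge\sfp_t\,y_{\mu_0}(\gamma_0)+\sfq_t\,y_{\mu_1}(\gamma_1)\qquad\eta\text{-a.e.}
\end{equation}
The right-hand side is positive, so $\mu_t\ll\vol$. This proves (ii).

Each $\eta^{r,s}$ with $r<s$ is again efficient and non-crossing, with absolutely continuous initial measure. So it satisfies \eqref{eq:three} as well. Consider only rational times. For a.e.\ $\gamma$, the values $y_{\mu_t}(\gamma_t)/(\sfp_t+\sfq_t)$ then satisfy all three-point concavity inequalities in the variable $\xi$ of Lemma~\ref{lem:dist}. Hence the values $y_{\mu_t}(\gamma_t)$ at interior rational times extend to a positive continuous function $Y_\gamma$ on $(0,1)$ with
\[
Y_\gamma''+\kappa_\gamma Y_\gamma\le0 .
\]
This function has finite limits at the endpoints, and $Y_\gamma(0+)\ge y_{\mu_0}(\gamma_0)$, $Y_\gamma(1-)\ge y_{\mu_1}(\gamma_1)$. Adding any one further $t\in(0,1)$ to the rational times shows that $Y_\gamma(t)=y_{\mu_t}(\gamma_t)$ a.e.

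For $0\le f\in C_c(M)$, Fatou's lemma gives
\[
\int f(\gamma_0)Y_\gamma(0+)^n\,d\eta\le\liminf_{t\downarrow0}\int f\,y_{\mu_t}^n\,d\mu_t\le\int f\,d\vol .
\]
As $\ev_0$ is injective on a carrying set, $Y_\gamma(0+)\le y_{\mu_0}(\gamma_0)$ a.e., and so equality holds. If $\mu_1\ll\vol$, time reversal gives the injectivity of $\ev_1$ and the same equality at $t=1$. The function $h_\gamma:=-n\log Y_\gamma$ now has all the properties in (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\emph{(i)} and \emph{(ii)}]
Apply Theorem~\ref{thm:free} to an optimal coupling $\pi^0$. By Lemma~\ref{lem:order} the resulting plan $\eta$ is optimal, and by Lemma~\ref{lem:geo} the curve $(\mu_t)$ is a $u$-geodesic. Suppose that $u$ is strictly increasing and the optimal value is finite. Then every optimal plan is efficient, again by Lemma~\ref{lem:order}. This applies to the average of two optimal plans, so Theorem~\ref{thm:uniq} gives uniqueness. This proves (i).

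For (ii), put $f_\gamma(t):=h_\gamma(t)+V(\gamma_t)$. For each $t$, this is a.e.\ the logarithm of $d\mu_t/d\m$ at $\gamma_t$. For $n<N<\infty$ we have $(a+b)^2/N\le a^2/n+b^2/(N-n)$. So \eqref{eq:path} yields
\begin{equation}\label{eq:weighted}
f_\gamma''\ge\frac1N(f_\gamma')^2+\Ric^{(N,V)}(\dot\gamma,\dot\gamma)\ge\frac1N(f_\gamma')^2+K|\gamma|^2 .
\end{equation}
The cases $N=n$ and $N=\infty$ are immediate. The curvature bound extends to null vectors by continuity, so \eqref{eq:weighted} holds for $\eta$-a.e.\ $\gamma$.

Let $K_-:=\max\{-K,0\}$. The function $\tilde f_\gamma(t):=f_\gamma(t)+\frac12K_-|\gamma|^2t^2$ is convex and continuous on $[0,1]$. By hypothesis it is $\eta$-integrable at $t=0,1$. Hence $e(t)=\int f_\gamma(t)\,d\eta$ is well defined in $[-\infty,\infty)$.

Suppose that $e(t_0)>-\infty$ for some $t_0\in(0,1)$. Convexity bounds $\sup_t|\tilde f_\gamma(t)|$ by a constant multiple of $|\tilde f_\gamma(0)|+|\tilde f_\gamma(t_0)|+|\tilde f_\gamma(1)|$, which is integrable. On compact subintervals of $(0,1)$, the derivative $\tilde f_\gamma'$ obeys a bound of the same form. Therefore $e$ is finite, continuous and semiconvex, and $e'(t)=\int f_\gamma'(t)\,d\eta$ for a.e.\ $t$. Test \eqref{eq:weighted} against a nonnegative function, integrate in $\eta$, and use $\int(f_\gamma')^2\,d\eta\ge(e')^2$. This gives \eqref{eq:main}. The last assertion follows from Lemma~\ref{lem:geo}(i).
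\end{proof}

The same proof applies on any subinterval at whose ends $e$ is finite. If the supports are compact, all $\mu_t$ are carried by one compact set $J$, and Jensen's inequality gives $e\ge-\log\m(J)>-\infty$.

\subsection{Ricci curvature lower bounds from entropic convexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}\emph{(iii)}]
For a function $e$ on $[0,1]$, put
\[
D:=\tfrac12\big(e(0)+e(1)\big)-e(\tfrac12),\qquad d:=e(1)-e(0).
\]
Let $e$ be $(k,N)$-convex with $|k|\le1$ and $N<\infty$. Then $U:=\exp(-e/N)$ satisfies $U''+\frac kNU\le0$, so $U(0)+U(1)\le2\cos(\frac12\sqrt{k/N})\,U(\frac12)$. Taking logarithms, we get
\begin{equation}\label{eq:mid}
D\ge\frac{d^2}{8N}+\frac k8-O(d^4+k^2).
\end{equation}
For $N=\infty$ we have $D\ge k/8$ directly. We construct measures violating \eqref{eq:mid}.

Normalise $v$ to be a future unit vector. For small $\theta>0$, let $\gamma_t:=\exp_x((t-\frac12)\theta v)$, and identify the tangent spaces along $\gamma$ by parallel transport. By strong causality, pairs near $(\gamma_0,\gamma_1)$ are joined by a unique element of $\G$, whose midpoint depends smoothly on the pair. Write $\frac12P$ and $\frac12Q$ for the two partial differentials of the midpoint at $(\gamma_0,\gamma_1)$. They are the values at $t=\frac12$ of the Jacobi tensors with boundary values $(I,0)$ and $(0,I)$. Consequently
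\[
P,\ Q=I+\tfrac18\theta^2R(\cdot,v)v+O(\theta^3).
\]

Let $C\subset T_xM$ be a closed Euclidean ball centred at $0$. Put $b:=-dV(v)/(N-n)$ if $n<N<\infty$, and $b:=0$ otherwise. For small $r>0$ define
\[
A_0:=\exp_{\gamma_0}\big(r(1-\tfrac12b\theta)P^{-1}C\big),\qquad A_1:=\exp_{\gamma_1}\big(r(1+\tfrac12b\theta)Q^{-1}C\big),
\]
and $\mu_i:=\m|_{A_i}/\m(A_i)$. Since $C$ is convex, all midpoints between $A_0$ and $A_1$ lie in $Z:=\exp_x((r+O(r^2))C)$. So along any plan, $e(\frac12)\ge-\log\m(Z)$, while $e(i)=-\log\m(A_i)$ for $i=0,1$.

Write $o_r(1)$ for terms that vanish as $r\to0$ with $\theta$ fixed. Computing the three volumes gives
\begin{align*}
D&\le\tfrac12\big(V(\gamma_0)+V(\gamma_1)\big)-V(x)-\tfrac n2\log\big(1-\tfrac14b^2\theta^2\big)+\tfrac12\log\det(PQ)+o_r(1)\\
&=\tfrac18\theta^2\big[\Ric(v,v)+\Hess V(v,v)+nb^2\big]+o(\theta^2)+o_r(1),\\
d&=\theta\,\big(dV(v)-nb\big)+O(\theta^2)+o_r(1).
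\end{align*}
On $A_0\times A_1$ we have $\ell=\theta+o_r(1)$. So both choices of $k$ equal $K\theta^2+o_r(1)$. By the choice of $b$,
\[
D-\frac{d^2}{8N}-\frac k8\le\frac{\theta^2}8\big(\Ric^{(N,V)}(v,v)-K\big)+o(\theta^2)+o_r(1),
\]
uniformly over all plans. Choosing first $\theta$ and then $r$ small contradicts \eqref{eq:mid}.

Finally, let $u$ be strictly concave, and let $(\mu_t)$ be any $u$-geodesic between these measures, with $\lambda:=\ell_u(\mu_0,\mu_1)$. It suffices to show that $Z$ carries $\mu_{1/2}$. This measure is carried by the compact set $J^+(A_0)\cap J^-(A_1)$. By Lemma~\ref{lem:geo}(ii) we can glue optimal couplings of $(\mu_0,\mu_{1/2})$ and $(\mu_{1/2},\mu_1)$ to a measure on triples $(x_0,z,x_1)$. Then
\[
u(1)\ge\int u\Big(\frac{\ell(x_0,x_1)}\lambda\Big)\ge\frac12\int u\Big(\frac{2\ell(x_0,z)}\lambda\Big)+\frac12\int u\Big(\frac{2\ell(z,x_1)}\lambda\Big)\ge u(1).
\]
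The first inequality holds because $\ell$ is bounded away from $0$ and $\infty$ on $A_0\times A_1$, so that otherwise $\lambda$ could be increased. Equality throughout forces $\ell(x_0,z)=\ell(z,x_1)=\frac12\ell(x_0,x_1)$ a.e. Hence $z\in Z$ a.e.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{sub:sharp}

\begin{Remark}[Concavity of $u$]
Let $u$ be continuous and strictly increasing, but not concave. Choose $a,b>0$ with $2u(\frac{a+b}2)<u(a)+u(b)$. Then choose a small $\varepsilon>0$ and $c>0$ with
\[
\varepsilon\big(u(a)+u(b)\big)+(1-2\varepsilon)u(c)=u(1).
\]
Place masses $\varepsilon,\varepsilon,1-2\varepsilon$ on three widely separated parallel timelike lines in Minkowski space. Move them by proper times $(a,b,c)$, and then by $(b,a,c)$. The causal couplings are unique. Each step has $\ell_u=1$, but their composition has $\ell_u<2$. So without concavity $\ell_u$ violates the reverse triangle inequality.
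\end{Remark}

\begin{Remark}[The choice of geodesic]
In Minkowski space let $u(x)=x$, and let $\mu_0,\mu_1$ be uniform on $[0,1]\times[0,1]^{n-1}$ and $[2,3]\times[0,1]^{n-1}$. The map $(x^0,\bar x)\mapsto(3-x^0,\bar x)$ is optimal, since $\ell$ is at most the increment of $x^0$. But its $\mu_{1/2}$ is singular, so $e(\frac12)=+\infty$.

The same happens for $u_p$ with $p\in(0,1)$. Take a null coordinate direction in place of $\partial_0$. All causal couplings of the two boxes are then null, hence optimal, and a distant timelike piece can be added to make $\ell_u$ positive. So convexity does not hold along all optimal plans.

On the other hand, for $u(x)=x$ the linear interpolation $(1-t)\mu_0+t\mu_1$ is a $u$-geodesic: between times $s$ and $t$, move a fraction $t-s$ of the mass optimally and leave the rest in place. The entropy is convex along it in every spacetime. So for the linear cost, the converse (iii) has to be stated for plans and not for arbitrary $u$-geodesics.
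\end{Remark}

\begin{Remark}[Negative $K$]
For $K<0$, the norm $\|\ell\|_{L^2(\pi)}$ in \eqref{eq:main} cannot be replaced by $\ell_u$. More precisely, suppose that $\Ric^{(\infty,V)}(v,v)<0$ for some timelike $v$, as in de Sitter space. We claim that for every $K\in\R$ there is a compactly supported pair for which $e$ is not $(K\ell_u^2,\infty)$-convex along any plan.

The proof of (iii), applied with curvature bound $0$ and $N=\infty$, gives $\mu_0,\mu_1$ and $\delta>0$ with $D\le-\delta$ along every plan. Let $\nu$ be the normalised restriction of $\m$ to a small closed ball that is causally unrelated to their supports. Let $\nu^s$ be its image under a future timelike flow at time $s$. Consider the pair
\[
\varepsilon\mu_0+(1-\varepsilon)\nu,\qquad\varepsilon\mu_1+(1-\varepsilon)\nu^s .
\]
For small $s>0$ it has $\ell_u>0$, and every plan splits into two parts with disjoint supports. As $s\to0$, the second part tends to a plan of constant geodesics, because the diagonal is the only causal coupling of $\nu$ with itself. Lower semicontinuity of the entropy on compact sets gives $D\le-\varepsilon\delta+o(1)$. Lemma~\ref{lem:geo}(i) gives $\ell_u\le c\,\varepsilon+o(1)$, with $c$ independent of $\varepsilon$. So $D\ge K\ell_u^2/8$ fails if first $\varepsilon$ and then $s$ are small.
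\end{Remark}

\section{Outlook}

Two points are left open. We have proved uniqueness of the non-crossing optimal plan for absolutely continuous targets only, although Theorem~\ref{thm:free} allows any target. Also, for noncompact supports and $u$ unbounded above, we do not know whether $0<\ell_u<\infty$ alone implies that an optimal coupling exists. Some coupling must of course be optimal for an optimal plan to exist, and Theorem~\ref{thm:free} applies to almost optimal couplings in any case.

The arguments use smoothness mainly through Lemma~\ref{lem:dist}, Proposition~\ref{prop:smooth}, the timelike flow in Proposition~\ref{prop:dom}, and the affine parametrisation of null geodesics. It is therefore natural to ask for a version on Finsler spacetimes \cite{BO}, and for one on nonsmooth spaces whose null geodesics carry affine parameters.

\end{document}
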